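\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ep}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\VarTan}{VarTan}

\begin{document}

\title[Integral varifolds on sets of critical dimension]{Tangent cones and densities of integral varifolds on sets of critical dimension}
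\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A function of bounded variation on $\R^m$ has a unique and finite blow-up at $\cH^{m-1}$-almost every point. We show that integral $m$-varifolds of bounded first variation do not share this property. For every $m\geq2$ we construct a bi-Lipschitz hypersurface, with density one at all of its points and with mean curvature arbitrarily small in $L^1$, which has \emph{every} hyperplane as a tangent cone at every point of a compact set of positive $\cH^{m-1}$-measure. For $3<p<m$ we construct an integral $m$-varifold with mean curvature in $L^p$ whose density is infinite on a compact set of positive $\cH^{m-p}$-measure. In this range, De Masi's bound $m-p$ for the dimension of such a set is therefore attained by integral varifolds, and it cannot be improved to the vanishing of the critical measure.

\medskip
\noindent{\bf MSC 2020: 49Q15, 53C42, 28A75}\\
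{\bf Keywords:} integral varifold, tangent cone, density, Hausdorff measure, Cantor set
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the points at which an integral varifold fails to have a unique and finite blow-up. The setting goes back to Allard \cite{Allard72}: $V$ is an $m$-varifold in $\R^n$, with weight measure $\mu_V$, whose first variation has the form
\begin{equation}\label{eq:H}
\delta V(\varphi)=-\int\la\bH,\varphi\ra\rd\mu_V\quad\text{for all }\varphi\in C^1_c(\R^n,\R^n),\qquad \bH\in L^p(\mu_V).
\end{equation}
If $p>m$, the monotonicity formula shows that the density $\Theta^m(\mu_V,\cdot)$ exists and is finite everywhere. If $p\leq m$, exceptional points may occur, and scaling singles out $\cH^{m-p}$ as the natural measure for their size.

The model case is co-dimension zero. There a varifold of locally bounded first variation is a non-negative function of locally bounded variation. By the Federer--Vol'pert theorem (\cite{Volpert67}, \cite[4.5.9]{Federer69}, see also \cite[Theorem 3.78]{AFP00}), $\cH^{m-1}$-almost every point is a Lebesgue point or a jump point of such a function. Thus the density is finite and the tangent cone is unique outside a set whose critical measure is zero.

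Less is known in positive co-dimension. De Masi \cite{DeMasi21} proved that, for $1\leq p\leq m$, the set where the density does not exist or is infinite has Hausdorff dimension at most $m-p$. For integral varifolds with $m=p=2$ this set is empty, as shown by Kuwert--Sch\"atzle \cite{KS04}. Menne obtained sharp estimates for the set where the density ratios are small \cite{Menne09}, and proved second order rectifiability already for $p=1$ \cite{Menne13}. Hutchinson--Meier \cite{HM86} showed that the tangent cone at a point need not be unique when $p=m$. For stationary integral varifolds, the whole singular set was recently shown to have dimension at most $m-1$ \cite{OpenAI26}. These results leave open what happens at the critical measure.

\begin{definition}[Exceptional sets]\label{Defn:exceptional}
For an $m$-varifold $V$ in $\R^n$ we put
\begin{align*}
\mathscr N(V)&\coloneqq\{x:\ 0<\Theta^m(\mu_V,x)<\infty\text{ and }\VarTan(V,x)\text{ has more than one element}\},\\
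\mathscr D(V)&\coloneqq\{x:\ \Theta^m(\mu_V,x)\text{ does not exist or is infinite}\}.
\end{align*}
\end{definition}

Let $V$ be integral and satisfy \eqref{eq:H}. We consider the following two endpoint questions.
\begin{enumerate}
\item[(Q1)] If $p=1$, is $\cH^{m-1}(\mathscr N(V))=0$, as in the Federer--Vol'pert theorem?
\item[(Q2)] Is $\cH^{m-p}(\mathscr D(V))=0$?
\end{enumerate}
To our knowledge, no counterexample to either was known. We answer (Q1) negatively for all $m\geq2$, and (Q2) negatively for $3<p<m$.

\subsection{Main results}

\subsubsection{Non-uniqueness of tangent cones}
We write $\iota:\R^m\to\R^{m+1}$ for the inclusion $x\mapsto(x,0)$.

\begin{theorem}[Non-uniqueness on a set of positive $\cH^{m-1}$-measure]\label{Thm:cones}
Let $m\geq2$ and $\ep>0$. There exist a compact set $K\subset\R^m$ with $0<\cH^{m-1}(K)<\infty$ and a map $\Phi:\R^m\to\R^{m+1}$ with the following properties.
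\begin{enumerate}
\item[(i)] $\Phi$ is a $(1+\ep)$-bi-Lipschitz embedding. It is smooth on $\R^m\setminus K$ and agrees with $\iota$ outside a compact set.
\item[(ii)] The multiplicity one varifold $V$ of $\Phi(\R^m)$ satisfies \eqref{eq:H} with $\int|\bH|\rd\mu_V<\ep$.
\item[(iii)] $\Theta^m(\mu_V,x)=1$ for every $x\in\Phi(\R^m)$.
\item[(iv)] For every $x\in\Phi(K)$, the set $\VarTan(V,x)$ consists of all hyperplanes through the origin, each with multiplicity one.
\end{enumerate}
In particular $\mathscr N(V)=\Phi(K)$, and $0<\cH^{m-1}(\mathscr N(V))<\infty$.
\end{theorem}

So the failure is not caused by higher multiplicity, by a singular part of $\delta V$, by topology or by high co-dimension. Regarding $\R^{m+1}$ as a subspace of $\R^n$ gives a counterexample to (Q1) in every positive co-dimension.

It is essential that only the trace of the second fundamental form is controlled. Indeed, the gradient of a function in $W^{2,1}(\R^m)$ has Lebesgue points $\cH^{m-1}$-almost everywhere.

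\subsubsection{Infinite density}

\begin{theorem}[Infinite density on a set of positive $\cH^{m-p}$-measure]\label{Thm:density}
Let $m\geq4$ and $3<p<m$. Let $E\subset\R^{m-2}$ be a non-empty compact set such that, for some $C_E<\infty$,
\begin{equation}\label{eq:Minkowski}
\cL^{m-2}(\{y:\dist(y,E)\leq r\})\leq C_E\,r^{p-2}\quad\text{for all }0<r\leq1.
\end{equation}
Then there is an integral $m$-varifold $V$ in $\C^2\times\R^{m-2}=\R^{m+2}$ with the following properties.
\begin{enumerate}
\item[(i)] $V$ agrees with a multiplicity one plane outside a compact set.
\item[(ii)] $V$ satisfies \eqref{eq:H} with $\bH\in L^p(\mu_V)$.
\item[(iii)] $\Theta^m(\mu_V,x)=\infty$ for every $x\in\{0\}\times E$, and $\mathscr D(V)=\{0\}\times E$.
\end{enumerate}
In particular, $V$ can be chosen with $0<\cH^{m-p}(\mathscr D(V))<\infty$.
\end{theorem}

The content of Theorem \ref{Thm:density} lies in integrality. With real multiplicities one may take a plane with multiplicity $f^p$, where $f\geq1$ is an unbounded function with $\nabla f\in L^p$. Such a multiplicity can increase by arbitrarily small amounts. An integral varifold has to acquire entire sheets.

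\subsection{Comparison with earlier constructions}

For $p>1$, a compact set of finite $\cH^{m-p}$-measure has zero $p$-capacity, and a tangent plane can be turned by logarithmic cut-off functions. The example in \cite{HM86} is of this kind. No such cut-off exists for $p=1$, because sets of positive $\cH^{m-1}$-measure have positive $1$-capacity.

We use instead the mechanism found by Garnett \cite{Garnett70} in his example of a set of positive length and zero analytic capacity. The Cantor set $K$ is the $m$-dimensional version of his set. By a blow-up argument in the spirit of his, together with duality, we find functions whose gradient is a prescribed unit vector near $K$ and whose Laplacian is arbitrarily small in $L^1$ (Proposition \ref{Prop:linear}). We have no control on their Hessians, so they cannot be used with amplitude one. However, a rotation through the angle $\beta$ can be performed in $n$ steps of angle $\beta/n$, at successively smaller scales. The linear cost does not depend on $n$, while the non-linear error tends to zero as $n\to\infty$.

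For Theorem \ref{Thm:density} we pass from an $N$-fold plane to an $(N+1)$-fold plane as the distance to $E$ decreases. On spheres this is a homotopy from the $N$-fold to the $(N+1)$-fold great circle through curves of curvature $O(1/N)$. That multiply covered circles can be joined by curves of constrained curvature once the multiplicity is large is a known phenomenon, see Saldanha--Z\"uhlke \cite{SZ13} for curves in $\Sph^2$. The homotopy costs $O(N^{2-p})$, which is summable precisely when $p>3$. The remaining difficulty is that the cone over a non-geodesic curve does not have mean curvature in $L^p$ near its vertex. We fill these vertices in by complex curves.

Our construction gives no information on (Q2) for $p\leq3$. In particular, we have not been able to settle the following question.

\medskip
{\it If $V$ is an $m$-varifold of locally bounded first variation, does $\Theta^m(\mu_V,\cdot)$ exist and take a finite value $\cH^{m-1}$-almost everywhere?}

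\subsection{Outline of the paper}
Section \ref{Sec:2} fixes the notation and introduces the Cantor set. Section \ref{Sec:3} contains the linear approximation result. Theorem \ref{Thm:cones} is proved in Section \ref{Sec:4}. Section \ref{Sec:5} is independent of Sections \ref{Sec:3} and \ref{Sec:4} and contains the proof of Theorem \ref{Thm:density}.

\section{Preliminaries}\label{Sec:2}

The following notation is used throughout.
\begin{itemize}
\item $\cL^k$ and $\cH^k$ are Lebesgue and Hausdorff measure, and $\omega_k$ is the volume of the unit ball in $\R^k$.
\item $B_r(x)$ is the closed ball with center $x$ and radius $r$, and $e_1,e_2,\ldots$ is the standard basis.
\item $\Theta^m(\mu,x)=\lim_{r\searrow0}\mu(B_r(x))/(\omega_mr^m)$, whenever the limit exists in $[0,\infty]$.
\item Constants $C,c>0$ may change from line to line. They depend only on $m$ unless stated otherwise.
\end{itemize}

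\subsection{Varifolds}\label{Sec:2-1}
For the basic theory see \cite{Allard72,Simon83}. We denote by $\VarTan(V,x)$ the set of varifold limits of the images of $V$ under $y\mapsto(y-x)/r_j$, over all sequences $r_j\searrow0$.

Let $\Phi:M^m\to\R^n$ be a smooth immersion, with area measure $A_\Phi$ and mean curvature vector $H_\Phi$. If $\Phi_\ast A_\Phi$ is locally finite, then it is the weight measure of an integral varifold $V$, whose multiplicity counts the preimages under $\Phi$. Suppose moreover that $H_\Phi\in L^p(A_\Phi)$ and that
\begin{equation}\label{eq:weak}
\int_M\Div_\Phi\varphi\rd A_\Phi=-\int_M\la H_\Phi,\varphi\circ\Phi\ra\rd A_\Phi\quad\text{for all }\varphi\in C^1_c(\R^n,\R^n),
\end{equation}
where $\Div_\Phi$ is the tangential divergence. Then \eqref{eq:H} holds, with $\bH(x)$ the average of $H_\Phi$ over $\Phi^{-1}(x)$. Jensen's inequality gives $\|\bH\|_{L^p(\mu_V)}\leq\|H_\Phi\|_{L^p(A_\Phi)}$.

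\subsection{The Cantor set}\label{Sec:2-2}
Let $m\geq2$ and $\lambda\coloneqq2^{-m/(m-1)}<\frac12$. For $\sigma\in\{-1,1\}^m$ put
\[
S_\sigma(x)\coloneqq\lambda x+(1-\lambda)\sigma .
\]
Fix $b$ with $1<b<(1-\lambda)/\lambda$, and let $U\coloneqq(-b,b)^m$. The $2^m$ closed cubes $S_\sigma(\overline U)$ are pairwise disjoint and contained in $U$. For a word $I=(\sigma^1,\ldots,\sigma^k)$ of length $|I|=k$ we write
\[
S_I\coloneqq S_{\sigma^1}\circ\cdots\circ S_{\sigma^k},\qquad U_I\coloneqq S_I(U),\qquad U^k\coloneqq\bigcup_{|I|=k}U_I .
\]
We call $U_I$ a \emph{cube of generation $k$}. There are $2^{mk}=\lambda^{-(m-1)k}$ such cubes. Put
\[
K\coloneqq\bigcap_k\overline{U^k}\subset[-1,1]^m,\qquad K_I\coloneqq K\cap U_I=S_I(K).
\]
The set $K$ is self-similar and $0<\cH^{m-1}(K)<\infty$, see \cite{Hutchinson81}. Let $\nu$ be the probability measure on $K$ with $\nu(K_I)=\lambda^{(m-1)|I|}$ for all $I$.

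With $c_0\coloneqq\dist(U^1,\R^m\setminus U)>0$, scaling gives
\begin{equation}\label{eq:separation}
\dist(U^{k+1}\cap U_I,\R^m\setminus U_I)\geq c_0\lambda^k\quad\text{for }|I|=k.
\end{equation}
We also have
\begin{equation}\label{eq:volume}
\cL^m(U^k\cap B_r(x))\leq Cr^{m-1}\lambda^k\quad\text{for }\lambda^k\leq r\leq1.
\end{equation}
Indeed, choose $l\leq k$ with $\lambda^{l+1}<r\leq\lambda^l$. The ball meets at most $C$ cubes of generation $l$, and each of them meets $U^k$ in a set of measure $(2b)^m\lambda^{(m-1)l+k}$.

\section{Prescribing the gradient on the Cantor set}\label{Sec:3}

\begin{proposition}\label{Prop:linear}
For every $i\in\{1,\ldots,m\}$ and every $\delta>0$ there is $u\in C_c^\infty(U)$ such that
\[
\nabla u=e_i\text{ in a neighborhood of }K,\qquad\|\Delta u\|_{L^1}<\delta .
\]
\end{proposition}

\begin{proof}
Fix $\chi\in C_c^\infty(U)$ with $\chi=1$ near $K$, and let
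\[
\mathcal W\coloneqq\{v\in C_c^\infty(U):\nabla v=0\text{ in a neighborhood of }K\}.
\]
It suffices to show that $\Delta(\chi x_i)$ belongs to the closure of $\Delta\mathcal W$ in $L^1(U)$, for then $u=\chi x_i-v$ works for a suitable $v\in\mathcal W$.

Suppose that it does not. By the Hahn--Banach theorem there is $h\in L^\infty(U)$ with $\int h\Delta v=0$ for all $v\in\mathcal W$ and $\int h\Delta(\chi x_i)=1$. Define
\[
T(\psi)\coloneqq\int_Uh\,\Delta(\chi\psi)\rd x,\qquad\psi\in C^\infty(\R^m).
\]
Then $T(x_i)=1$, and $T(\psi)=0$ whenever $\nabla\psi=0$ near $K$. If $\psi\in C_c^\infty(U)$, then $(1-\chi)\psi\in\mathcal W$, so that $T(\psi)=\int h\Delta\psi$. In this proof constants may also depend on $h$ and $\chi$.

\medskip
\noindent{\bf Step 1. We find $\phi\in L^\infty(\nu,\R^m)$ such that}
\begin{equation}\label{eq:representation}
T(\psi)=\int\la\phi,\nabla\psi\ra\rd\nu\quad\text{for all }\psi\in C^\infty(\R^m).
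\end{equation}
For $|I|=k$ put $\chi_I\coloneqq\chi\circ S_I^{-1}$ and $x_I\coloneqq S_I(0)$. The function $\chi_I$ is supported in $U_I$, equals $1$ near $K_I$, and vanishes near $K\setminus K_I$. Hence $T(\chi_I)=0$. For every smooth $\psi$ we have
\begin{equation}\label{eq:T-local}
|T(\chi_I\psi)|\leq C\lambda^{mk}\|\Delta(\chi_I\psi)\|_{L^\infty}.
\end{equation}
Applying $T$ componentwise, define
\[
g_I\coloneqq T(\chi_I\,x)=T\big(\chi_I\,(x-x_I)\big)\in\R^m .
\]
By \eqref{eq:T-local}, $|g_I|\leq C\lambda^{(m-1)k}=C\nu(K_I)$. Since $\chi_I-\sum_\sigma\chi_{I\sigma}$ vanishes near $K$, we have $g_I=\sum_\sigma g_{I\sigma}$. So the functions equal to $g_I/\nu(K_I)$ on $K_I$, $|I|=k$, form a bounded martingale. Its limit $\phi\in L^\infty(\nu,\R^m)$ satisfies $g_I=\int_{K_I}\phi\rd\nu$ for all $I$.

Now apply \eqref{eq:T-local} to the remainder in the first order Taylor expansion of $\psi$ at $x_I$. This gives
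\[
\big|T(\chi_I\psi)-\la g_I,\nabla\psi(x_I)\ra\big|\leq C_\psi\lambda^{mk}.
\]
We sum over the $\lambda^{-(m-1)k}$ words of length $k$. As $\sum_{|I|=k}\chi_I=1$ near $K$, we obtain
\[
\Big|T(\psi)-\sum_{|I|=k}\int_{K_I}\la\phi,\nabla\psi(x_I)\ra\rd\nu\Big|\leq C_\psi\lambda^k .
\]
Letting $k\to\infty$ proves \eqref{eq:representation}.

\medskip
\noindent{\bf Step 2. We blow up at a Lebesgue point of $\phi$.}

Since $T(x_i)=1$, the function $\phi$ is not $\nu$-almost everywhere zero. By differentiation with respect to the nested sets $K_I$, there are $a\in\R^m\setminus\{0\}$ and words $I_k$ of length $k$ with
\[
\int|\phi\circ S_{I_k}-a|\rd\nu=\frac1{\nu(K_{I_k})}\int_{K_{I_k}}|\phi-a|\rd\nu\longrightarrow0 .
\]
For $\psi\in C_c^\infty(U)$, a change of variables and \eqref{eq:representation} give
\[
\int_U(h\circ S_{I_k})\,\Delta\psi\rd x=\lambda^{(2-m)k}\,T(\psi\circ S_{I_k}^{-1})=\int\la\phi\circ S_{I_k},\nabla\psi\ra\rd\nu .
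\]
Let $h_\infty\in L^\infty(U)$ be a weak-star cluster point of $h\circ S_{I_k}$. Then $\int h_\infty\Delta\psi=\int\la a,\nabla\psi\ra\rd\nu$ for all $\psi\in C_c^\infty(U)$. On the other hand, the locally integrable function
\[
P(x)\coloneqq\int\frac{\la a,x-y\ra}{|x-y|^m}\rd\nu(y)
\]
satisfies $\int P\Delta\psi=-m\omega_m\int\la a,\nabla\psi\ra\rd\nu$. By Weyl's lemma, $P+m\omega_mh_\infty$ agrees almost everywhere in $U$ with a harmonic function. Since $P$ is continuous off $K$, it follows that $P$ is bounded on $U'\setminus K$ for every open $U'\Subset U$.

\medskip
\noindent{\bf Step 3. We show that $P$ is unbounded near a corner of $K$.}

Choose $\sigma\in\{-1,1\}^m$ with $\sigma_ja_j=|a_j|$ for all $j$, and let $x_t\coloneqq(1+t)\sigma\notin K$ for $t>0$. For every $y\in K$,
\[
\la a,x_t-y\ra=\sum_j|a_j|(1+t-\sigma_jy_j)\geq0 .
\]
Let $J_k$ be the word consisting of $k$ copies of $\sigma$ followed by $-\sigma$. The sets $K_{J_k}$ are pairwise disjoint. The $k$-th iterate of $S_\sigma$ is $z\mapsto\sigma+\lambda^k(z-\sigma)$, and every $z\in S_{-\sigma}(K)$ satisfies $-1\leq\sigma_jz_j<0$. Hence
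\[
\lambda^k\leq1-\sigma_jy_j\leq2\lambda^k\quad\text{for all }y\in K_{J_k}\text{ and all }j.
\]
If $\lambda^k\geq t$, the contribution of $K_{J_k}$ to $P(x_t)$ is therefore at least
\[
|a|\lambda^k\,(3\sqrt m\,\lambda^k)^{-m}\,\lambda^{(m-1)(k+1)}=c|a| .
\]
Thus $P(x_t)\to\infty$ as $t\searrow0$. Since $x_t\to\sigma\in U$, this contradicts Step 2.
\end{proof}

\section{Non-uniqueness of tangent cones}\label{Sec:4}

\subsection{Small rotations}
For $i\in\{1,\ldots,m\}$ and $\alpha\in\R$, let $Q_{i,\alpha}\in SO(m+1)$ be the rotation in the $(e_i,e_{m+1})$-plane with $Q_{i,\alpha}e_i=\cos\alpha\,e_i+\sin\alpha\,e_{m+1}$.

\begin{lemma}\label{Lem:rotation}
Let $u\in C_c^\infty(U)$ satisfy $\nabla u=e_i$ on an open set $G\supset K$. Define
\[
\Psi\coloneqq\iota+u\,(Q_{i,\alpha}e_i-e_i):\R^m\to\R^{m+1}.
\]
Then $D\Psi=Q_{i,\alpha}\iota$ on $G$. Moreover, there are $\alpha_u,C_u>0$ such that for $|\alpha|\leq\alpha_u$ the map $\Psi$ is an immersion and
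\[
\int|H_\Psi|\rd A_\Psi\leq|\alpha|\,\|\Delta u\|_{L^1}+C_u\alpha^2 .
\]
\end{lemma}

\begin{proof}
On $G$ we have $\partial_i\Psi=Q_{i,\alpha}e_i$ and $\partial_j\Psi=e_j=Q_{i,\alpha}e_j$ for $j\neq i$. This is the first claim.

Since $|D\Psi-\iota|\leq|\alpha|\|\nabla u\|_{L^\infty}$, the map $\Psi$ is an immersion for small $|\alpha|$. The product of $H_\Psi$ and the area element is then a smooth function of $(\alpha,x)$. It vanishes when $\alpha=0$ and when $x$ is outside the support of $u$. Because $\partial_\alpha\Psi|_{\alpha=0}=u\,e_{m+1}$, its $\alpha$-derivative at $\alpha=0$ is $\Delta u\,e_{m+1}$. The estimate follows from Taylor's formula.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{Thm:cones}]
Let $K$ be the set of Section \ref{Sec:2-2}. Let $\delta\in(0,1)$ be a small number, depending on $m$ and $\ep$.

\medskip
\noindent{\bf Step 1. We choose the rotations.}

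The rotations $Q_{i,\beta}$ generate $SO(m+1)$. Indeed, for $j\neq i$, conjugating $Q_{j,\beta}$ by $Q_{i,\pi/2}$ gives a rotation through $\beta$ in the $(e_i,e_j)$-plane, and the rotations in coordinate planes generate $SO(m+1)$. Take a sequence in $SO(m+1)$ that starts at the identity and clusters at every element, and factor the quotients of its consecutive terms. We obtain pairs $(i(l),\beta_l)$, $l\geq1$, with $|\beta_l|\leq\pi$, such that every element of $SO(m+1)$ is a cluster point of the products $Q_{i(1),\beta_1}\cdots Q_{i(l),\beta_l}$.

For each $l$, Proposition \ref{Prop:linear} provides $u^{(l)}\in C_c^\infty(U)$ with $\nabla u^{(l)}=e_{i(l)}$ near $K$ and $\|\Delta u^{(l)}\|_{L^1}\leq2^{-l}\delta$. Having fixed $u^{(l)}$, we choose an integer $n_l$ so large that Lemma \ref{Lem:rotation} applies with $\alpha=\beta_l/n_l$ and
\[
\frac{\pi^2C_{u^{(l)}}}{n_l}\leq2^{-l}\delta,\qquad\frac{\pi}{n_l}\big(\|u^{(l)}\|_{L^\infty}+\|\nabla u^{(l)}\|_{L^\infty}\big)\leq2^{-l}\delta .
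\]
Let $(u_j,i_j,\alpha_j)_{j\geq0}$ be the sequence obtained by listing $(u^{(l)},i(l),\beta_l/n_l)$ exactly $n_l$ times, for $l=1,2,\ldots$ in turn. Let $\Psi_j$ be the corresponding maps from Lemma \ref{Lem:rotation}. Then
\begin{equation}\label{eq:cost}
\sum_j\int|H_{\Psi_j}|\rd A_{\Psi_j}\leq\sum_l(\pi+1)2^{-l}\delta\leq5\delta .
\end{equation}
The numbers
\[
\eta_j\coloneqq\sup_{l\geq j}|\alpha_l|\big(\|u_l\|_{L^\infty}+\|\nabla u_l\|_{L^\infty}\big)
\]
are at most $\delta$ and decrease to $0$. Put $O_0\coloneqq{\rm Id}$ and $O_{j+1}\coloneqq O_jQ_{i_j,\alpha_j}$. Every element of $SO(m+1)$ is a cluster point of $(O_j)$.

\medskip
\noindent{\bf Step 2. We define $\Phi$ and prove (i).}

Choose integers $0=k_0<k_1<\cdots$ such that $k_{j+1}-k_j\to\infty$ and $\nabla u_j=e_{i_j}$ on $U^{k_{j+1}-k_j}$. Define
\[
F_j\coloneqq\Big(\sum_{|I|=k_j}\lambda^{k_j}\,u_j\circ S_I^{-1}\Big)(O_{j+1}-O_j)e_{i_j},\qquad\Phi_j\coloneqq\iota+\sum_{l<j}F_l .
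\]
The map $F_j$ is smooth and compactly supported in $U^{k_j}$, with
\[
|F_j|\leq\eta_j\lambda^{k_j},\qquad\Lip F_j\leq\eta_j .
\]
We claim that
\begin{equation}\label{eq:rigid}
D\Phi_j=O_j\iota\quad\text{on }U^{k_j}.
\end{equation}
This is clear for $j=0$. If it holds for $j$, then on every cube $U_I$ of generation $k_j$,
\begin{equation}\label{eq:copy}
\Phi_{j+1}=\text{const}+\lambda^{k_j}\,O_j\,\Psi_j\circ S_I^{-1}.
\end{equation}
Lemma \ref{Lem:rotation} and the choice of $k_{j+1}$ now give \eqref{eq:rigid} for $j+1$. By \eqref{eq:copy} and induction, each $\Phi_j$ is a smooth immersion with $\Lip\Phi_j\leq2$.

The maps $\Phi_j$ converge uniformly to a map $\Phi$, and
\begin{equation}\label{eq:tail}
|\Phi-\Phi_j|\leq2\eta_j\lambda^{k_j},\qquad\Phi=\Phi_j\text{ in a neighborhood of }\R^m\setminus U^{k_j}.
\end{equation}
Hence $\Phi=\iota$ outside $U$, and $\Phi$ is a smooth immersion on $\R^m\setminus K$.

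Let $x\neq y$. Let $j$ be the largest index for which $x$ and $y$ lie in a common cube of generation $k_j$, and put $j=0$ if there is none. By \eqref{eq:rigid}, $|\Phi_j(x)-\Phi_j(y)|=|x-y|$. The map $F_j+F_{j+1}$ has Lipschitz constant at most $2\delta$. The remainder $\Phi-\Phi_{j+2}$ vanishes at $x$ and $y$ unless one of these points, say $x$, belongs to $U^{k_{j+2}}$. In that case $y$ lies outside the cube of generation $k_{j+1}$ that contains $x$. So $|x-y|\geq c_0\lambda^{k_{j+1}}$ by \eqref{eq:separation}, and \eqref{eq:tail} bounds the remainder by $2\delta|x-y|/c_0$ at both points. Altogether,
\[
\big||\Phi(x)-\Phi(y)|-|x-y|\big|\leq(2+4/c_0)\,\delta\,|x-y| .
\]
This proves (i) for small $\delta$.

\medskip
\noindent{\bf Step 3. We prove (ii).}

By \eqref{eq:rigid}, $H_{\Phi_j}=0$ on $U^{k_j}$. By \eqref{eq:copy}, each cube of generation $k_j$ contributes $\lambda^{(m-1)k_j}\int|H_{\Psi_j}|\rd A_{\Psi_j}$ to the total mean curvature of $\Phi_{j+1}$. There are exactly $\lambda^{-(m-1)k_j}$ such cubes, so
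\[
\int|H_{\Phi_{j+1}}|\rd A_{\Phi_{j+1}}=\int|H_{\Phi_j}|\rd A_{\Phi_j}+\int|H_{\Psi_j}|\rd A_{\Psi_j}.
\]
Together with \eqref{eq:cost} and \eqref{eq:tail}, this gives $\int_{\R^m\setminus K}|H_\Phi|\rd A_\Phi\leq5\delta$.

Let $\varphi\in C_c^1(\R^{m+1},\R^{m+1})$. The divergence theorem for the proper immersion $\Phi_j$ reads
\[
\int_{\R^m}\Div_{\Phi_j}\varphi\rd A_{\Phi_j}=-\int_{\R^m\setminus U^{k_j}}\la H_\Phi,\varphi\circ\Phi\ra\rd A_\Phi .
\]
The left-hand side differs from $\delta V(\varphi)$ by at most $C\|D\varphi\|_{L^\infty}\cL^m(U^{k_j})$, which tends to $0$. Letting $j\to\infty$ proves (ii), provided that $5\delta<\ep$.

\medskip
\noindent{\bf Step 4. We prove (iii) and (iv).}

Near a point of $\Phi(\R^m\setminus K)$, the set $\Phi(\R^m)$ is a smooth embedded hypersurface. There the density is one and the tangent cone is unique.

Let $x_0\in K$. For small $r>0$ define $j=j(r)$ by $\lambda^{k_{j+2}}<r\leq\lambda^{k_{j+1}}$, and put
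\[
\Phi^r(x)\coloneqq\frac{\Phi(x_0+rx)-\Phi(x_0)}r .
\]
Fix $L\geq1$. Since $k_{j+1}-k_j\to\infty$, the following statements hold as $r\searrow0$.
\begin{enumerate}
\item By \eqref{eq:separation}, $B_{Lr}(x_0)$ is contained in a cube of generation $k_j$. Hence $D\Phi_j=O_j\iota$ on this ball.
\item $\Lip(\Phi_{j+3}-\Phi_j)\leq3\eta_j\to0$.
\item $|\Phi-\Phi_{j+3}|\leq2\lambda^{k_{j+3}}=o(r)$.
\item $D\Phi=D\Phi_{j+3}$ outside $U^{k_{j+3}}$, and $\cL^m(U^{k_{j+3}}\cap B_{Lr}(x_0))=o(r^m)$ by \eqref{eq:volume}.
\end{enumerate}
Consequently $\Phi^r-O_{j(r)}\iota\to0$ locally uniformly, and $D\Phi^r-O_{j(r)}\iota\to0$ locally in measure.

The maps $\Phi^r$ are uniformly bi-Lipschitz and fix the origin. By the area formula, the multiplicity one varifolds of $\Phi^r(\R^m)$ therefore converge to the multiplicity one hyperplane $O\iota(\R^m)$ along any sequence $r\searrow0$ for which $O_{j(r)}\to O$. Since $SO(m+1)$ is compact, every tangent cone at $\Phi(x_0)$ is a multiplicity one hyperplane, and the density equals one. Finally, $j(r)$ takes all sufficiently large values and $(O_j)$ clusters at every rotation. Hence every hyperplane occurs.
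\end{proof}

\section{Infinite density}\label{Sec:5}

In this section constants may depend on $m$, $p$ and $C_E$, but never on the integer $N\geq1$. We write points of $\C^2\times\R^{m-2}$ as $(w,y)$, and we put
\[
\Omega\coloneqq\{(\rho,y):\rho>0,\ y\in\R^{m-2}\}\subset\R^{m-1}.
\]
The symbol $D$ denotes differentiation in $(\rho,y)$, and $e_1$ is the $\rho$-direction. Let $\mathbf f_1,\mathbf f_2$ be the standard basis of $\C^2$, and set $\mathbf f_{N+2}\coloneqq\mathbf f_N$.

\subsection{Equivariant immersions}
For a smooth function $\vt$ on an open subset of $\Omega$ and $\phi\in\Sph^1=\R/2\pi\mathbf Z$, consider
\begin{equation}\label{eq:immersion}
\Phi(\rho,y,\phi)\coloneqq\big(\rho\cos\vt\,e^{iN\phi}\,\mathbf f_N+\rho\sin\vt\,e^{i(N+1)\phi}\,\mathbf f_{N+1},\ y\big).
\end{equation}
The induced metric is $\mathrm d\rho^2+|\mathrm dy|^2+\rho^2\mathrm d\vt^2+\rho^2\ell(\vt)^2\mathrm d\phi^2$, where
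\[
\ell(\vt)\coloneqq\sqrt{N^2\cos^2\vt+(N+1)^2\sin^2\vt}\in[N,N+1],\qquad|\ell'/\ell|\leq2 .
\]
So $\Phi$ is an immersion. With $a\coloneqq\rho D\vt$, $B\coloneqq\rho^2D^2\vt$ and $W\coloneqq\sqrt{1+|a|^2}$, its area measure is
\begin{equation}\label{eq:area}
\mathrm dA_\Phi=\rho\,\ell(\vt)\,W\rd\rho\rd y\rd\phi .
\end{equation}
We also introduce
\[
q(\vt)\coloneqq\frac{\sin\vt\cos\vt}{N+\sin^2\vt},\qquad\text{for which }|q|\leq1\text{ and }|q'|\leq2 .
\]

\begin{lemma}\label{Lem:H-formula}
We have $\rho|H_\Phi|=|\mathcal G(\vt,a,B)|$, where
\[
\mathcal G(\vt,a,B)\coloneqq\frac{\tr B+3a_1}W-\frac{a_1|a|^2+\la Ba,a\ra}{W^3}-\frac{\ell'(\vt)}{\ell(\vt)W}.
\]
Moreover, $\mathcal G(\vt,a^0,B^0)=0$ for $a^0\coloneqq q\,e_1$ and $B^0\coloneqq(qq'-q)\,e_1\otimes e_1$, with $q=q(\vt)$.
\end{lemma}

\begin{proof}
Shifting $\phi$ corresponds to a unitary map of $\C^2$, so it suffices to consider $\phi=0$. Replacing $\phi$ by $-\phi$ corresponds to the reflection $(w,y)\mapsto(\overline w,y)$. Hence at $\phi=0$ the vector $H_\Phi$ lies in $\R^2\times\R^{m-2}$, where it is normal to the hypersurface $\Phi(\cdot,\cdot,0)$. It is therefore determined by varying $\vt$.

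A variation $\dot\vt$ has normal speed $\rho\dot\vt/W$. Taking the first variation of \eqref{eq:area}, we find
\[
\rho^2\ell\,|H_\Phi|=\Big|\Div\Big(\frac{\rho^3\ell\,D\vt}W\Big)-\rho\,\ell'W\Big|
=\Big|\ell\,\Div\Big(\frac{\rho^3D\vt}W\Big)-\frac{\rho\,\ell'}W\Big| .
\]
Since $\rho\,DW=(|a|^2e_1+Ba)/W$, this is the stated formula.

Next, $\ell^2=(N+\sin^2\vt)^2(1+q^2)$, and so $\ell'/\ell=2q+qq'/(1+q^2)$. Substituting $a^0$ and $B^0$ gives
\[
\mathcal G(\vt,a^0,B^0)=\frac1{\sqrt{1+q^2}}\Big(2q+\frac{qq'}{1+q^2}-\frac{\ell'}\ell\Big)=0 .\qedhere
\]
\end{proof}

The solutions of $\rho D\vt=q(\vt)e_1$ with values in $(0,\frac\pi2)$ describe the products of $\R^{m-2}$ with the complex curves $z\mapsto c_1z^N\mathbf f_N+c_2z^{N+1}\mathbf f_{N+1}$, where $c_1,c_2>0$. They are given by $G_N(\vt)=\log\rho+\text{const}$, with
\[
G_N(\vt)\coloneqq N\log\sin\vt-(N+1)\log\cos\vt .
\]
The function $G_N$ is an increasing diffeomorphism of $(0,\frac\pi2)$ onto $\R$, and $G_N'=1/q$. If $G_N\geq0$ then $\cos\vt\leq e^{-G_N/(N+1)}$, and if $G_N\leq0$ then $\sin\vt\leq e^{G_N/N}$. In both cases
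\begin{equation}\label{eq:q-decay}
0<q(\vt)\leq\frac1N\exp\Big(-\frac{|G_N(\vt)|}{N+1}\Big).
\end{equation}

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{Thm:density}]
Let $d$ be the distance to $\{0\}\times E$ in $\R^{m-1}$. By \cite[Chapter VI, Theorem 2]{Stein70} there is a smooth function $R$ on $\{d>0\}$ with
\[
d\leq R\leq Cd,\qquad|DR|\leq C,\qquad|D^2R|\leq C/R .
\]
In particular $\rho\leq R$ on $\Omega$. Put $s\coloneqq-\log R$, so that $|Ds|\leq C/R$ and $|D^2s|\leq C/R^2$.

\medskip
\noindent{\bf Step 1. We define the immersion.}

Let $s_N\coloneqq N(N-1)/2$, so that $s_{N+1}-s_N=N$. Let $\Omega_N\coloneqq\Omega\cap\{s_N<s<s_{N+1}\}$. On $\Omega_N$ put
\[
t\coloneqq\frac{s-s_N}N\in(0,1),\qquad\Lambda(t)\coloneqq\frac1{1-t}-\frac1t,\qquad h\coloneqq s+(N+1)\Lambda(t),
\]
and define $\vt\in(0,\frac\pi2)$ by
\begin{equation}\label{eq:theta}
G_N(\vt)=\log\rho+h=-\log(R/\rho)+(N+1)\Lambda(t).
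\end{equation}
We define $\Phi$ on $\Omega_N\times\Sph^1$ by \eqref{eq:immersion}. On $\{s=s_N\}$ we set $\Phi\coloneqq(\rho e^{iN\phi}\mathbf f_N,y)$, and on $\{s<0\}$ we set $\Phi\coloneqq(\rho e^{i\phi}\mathbf f_1,y)$.

The inverse of $G_N$ tends to $0$ at $-\infty$ and to $\frac\pi2$ at $+\infty$ at an exponential rate, and all its derivatives decay exponentially at both ends. Hence, locally uniformly in $\Omega$, the function $\vt$ vanishes to infinite order as $t\searrow0$, and $\frac\pi2-\vt$ vanishes to infinite order as $t\nearrow1$. The pieces therefore fit together to form a smooth immersion
\[
\Phi:\Omega\times\Sph^1\to\{w\neq0\},
\]
with $H_\Phi=0$ outside $\bigcup_N\Omega_N\times\Sph^1$. Since $|w|=\rho$, the map $\Phi$ is proper as a map into $\{w\neq0\}$.

\medskip
\noindent{\bf Step 2. We show that, on $\Omega_N$,}
\begin{equation}\label{eq:H-bound}
W\leq C,\qquad|H_\Phi|\leq\frac C{NR}\Big(1+\log\frac R\rho\Big)^4 .
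\end{equation}
Differentiating \eqref{eq:theta}, we get
\[
a=q\,(e_1+\rho Dh),\qquad B=qq'\,(e_1+\rho Dh)\otimes(e_1+\rho Dh)+q\,(\rho^2D^2h-e_1\otimes e_1).
\]
We have $|\Lambda'|\leq C(1+|\Lambda|)^2$ and $|\Lambda''|\leq C(1+|\Lambda|)^3$. Thus
\[
|Dh|\leq\frac CR(1+|\Lambda|)^2,\qquad|D^2h|\leq\frac C{R^2}(1+|\Lambda|)^3 .
\]
Using $\rho\leq R$, we deduce
\[
|a-a^0|+|B-B^0|\leq Cq\,\frac\rho R\,(1+|\Lambda|)^4 .
\]
Write $L\coloneqq\log(R/\rho)\geq0$ and $\xi\coloneqq\max\{|\Lambda|-L,0\}$. By \eqref{eq:q-decay} and \eqref{eq:theta}, $q\leq e^{-\xi}/N$. Also $1+|\Lambda|\leq(1+L)(1+\xi)$. As $e^{-\xi}(1+\xi)^4$ is bounded, it follows that
\begin{equation}\label{eq:difference}
|a-a^0|+|B-B^0|\leq\frac CN\,\frac\rho R\,(1+L)^4 .
\end{equation}
The right-hand side is bounded, because $\rho/R=e^{-L}$. Hence $a$, $B$, $a^0$ and $B^0$ stay in a fixed ball, and $W\leq C$. On this ball $\mathcal G$ is Lipschitz in $(a,B)$, uniformly in $N$ and $\vt$. Lemma \ref{Lem:H-formula} and \eqref{eq:difference} now give \eqref{eq:H-bound}.

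\medskip
\noindent{\bf Step 3. We prove (i) and (ii).}

For an integer $k\geq0$ let $A_k\coloneqq\Omega\cap\{k\leq s<k+1\}$. Let $N(k)\leq k+1$ be the integer $N$ with $s_N\leq k<s_{N+1}$. Each $N$ corresponds to exactly $N$ values of $k$. On $A_k$ we have
\[
e^{-k-1}<R\leq e^{-k},\qquad\rho\leq e^{-k},\qquad\dist(y,E)\leq e^{-k}.
\]
By \eqref{eq:area}, \eqref{eq:H-bound} and \eqref{eq:Minkowski}, with $N=N(k)$,
\[
\int_{A_k\times\Sph^1}|H_\Phi|^p\rd A_\Phi\leq CN^{1-p}e^{kp}\,e^{-k(p-2)}\int_0^{e^{-k}}\Big(1+\log\frac{e^{-k}}\rho\Big)^{4p}\rho\rd\rho\leq CN^{1-p}.
\]
Since $p>3$, summation gives
\begin{equation}\label{eq:Lp}
\int|H_\Phi|^p\rd A_\Phi\leq C\sum_{N\geq1}N^{2-p}<\infty .
\end{equation}
In the same way, for $0<\tau\leq1$,
\begin{equation}\label{eq:spine}
A_\Phi\big(\{s\geq0,\ \rho\leq\tau\}\big)\leq C\tau^2\sum_{k\geq0}(k+1)e^{-k(p-2)}\leq C\tau^2 .
\end{equation}
The set $\{s\geq0\}$ is bounded and contained in $\{\rho\leq1\}$. On its complement, $\Phi$ parametrizes part of the plane $\C\mathbf f_1\times\R^{m-2}$ injectively. Hence $\Phi_\ast A_\Phi$ is locally finite, and the associated integral varifold $V$ satisfies (i).

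Let $\varphi\in C^1_c(\R^{m+2},\R^{m+2})$. Fix a smooth function $\gamma$ with $\gamma=0$ on $[0,\frac12]$ and $\gamma=1$ on $[1,\infty)$. The field $\gamma(|w|/\tau)\varphi$ is compactly supported in $\{w\neq0\}$, so \eqref{eq:weak} holds for it by properness. By \eqref{eq:spine} and the corresponding bound for the planar part, the term containing $\gamma'$ is $O(\tau^{-1}\tau^2)$. Letting $\tau\searrow0$ yields \eqref{eq:weak} for $\varphi$. In view of \eqref{eq:Lp} and Section \ref{Sec:2-1}, this proves (ii).

\medskip
\noindent{\bf Step 4. We prove (iii).}

Let $y_0\in E$. The preimage of $B_r((0,y_0))$ under $\Phi$ is $\{\rho^2+|y-y_0|^2\leq r^2\}\times\Sph^1$, and $R\leq Cr$ on this set. Given $N$, for all small $r$ we thus have $s>s_N$ there, and the density of $A_\Phi$ in \eqref{eq:area} is at least $N\rho$. Therefore
\[
\mu_V\big(B_r((0,y_0))\big)\geq2\pi N\int_{\{\rho>0,\ \rho^2+|y-y_0|^2\leq r^2\}}\rho\rd\rho\rd y=N\omega_mr^m .
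\]
As $N$ is arbitrary, $\Theta^m(\mu_V,(0,y_0))=\infty$.

Near any point outside $\{0\}\times E$, the function $R$ is bounded below and only finitely many $\Omega_N$ are involved. By \eqref{eq:area} and \eqref{eq:H-bound}, $\bH$ is then locally integrable to every finite power. So the density exists and is finite at such a point, by the monotonicity formula \cite[Section 17]{Simon83}. Hence $\mathscr D(V)=\{0\}\times E$.

It remains to exhibit a set $E$ for the last assertion. Carry out the construction of Section \ref{Sec:2-2} in $\R^{m-2}$, with the ratio $\lambda'\coloneqq2^{-(m-2)/(m-p)}<\frac12$ in place of $\lambda$. The resulting self-similar set $E$ satisfies $0<\cH^{m-p}(E)<\infty$ by \cite{Hutchinson81}. For each $k$ it is covered by $(\lambda')^{-(m-p)k}$ cubes of side $2(\lambda')^k$, which gives \eqref{eq:Minkowski}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Allard72}
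W.~K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. (2) \textbf{95} (1972), 417--491.

\bibitem{AFP00}
L.~Ambrosio, N.~Fusco, and D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{DeMasi21}
L.~De~Masi, \emph{Rectifiability of the free boundary for varifolds}, Indiana Univ. Math. J. \textbf{70} (2021), 2603--2651.

\bibitem{Federer69}
H.~Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{Garnett70}
J.~Garnett, \emph{Positive length but zero analytic capacity}, Proc. Amer. Math. Soc. \textbf{24} (1970), 696--699.

\bibitem{Hutchinson81}
J.~E. Hutchinson, \emph{Fractals and self-similarity}, Indiana Univ. Math. J. \textbf{30} (1981), 713--747.

\bibitem{HM86}
J.~E. Hutchinson and M.~Meier, \emph{A remark on the nonuniqueness of tangent cones}, Proc. Amer. Math. Soc. \textbf{97} (1986), 184--185.

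\bibitem{KS04}
E.~Kuwert and R.~Sch\"atzle, \emph{Removability of point singularities of Willmore surfaces}, Ann. of Math. (2) \textbf{160} (2004), 315--357.

\bibitem{Menne09}
U.~Menne, \emph{Some applications of the isoperimetric inequality for integral varifolds}, Adv. Calc. Var. \textbf{2} (2009), 247--269.

\bibitem{Menne13}
U.~Menne, \emph{Second order rectifiability of integral varifolds of locally bounded first variation}, J. Geom. Anal. \textbf{23} (2013), 709--763.

\bibitem{OpenAI26}
OpenAI, \emph{A codimension-one bound for the singular set of a stationary integral varifold}, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem{SZ13}
N.~C. Saldanha and P.~Z\"uhlke, \emph{On the components of spaces of curves on the 2-sphere with geodesic curvature in a prescribed interval}, Internat. J. Math. \textbf{24} (2013), 1350101.

\bibitem{Simon83}
L.~Simon, \emph{Lectures on geometric measure theory}, Australian National University, 1983.

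\bibitem{Stein70}
E.~M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem{Volpert67}
A.~I. Vol'pert, \emph{The spaces $BV$ and quasilinear equations}, Mat. Sb. (N.S.) \textbf{73} (1967), 255--302.

\end{thebibliography}

\end{document}
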